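\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Random Discrete Carleson Operators]{A Short Proof of the Sparse Bounds for \\ Random Discrete Carleson Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Select each positive integer $m$ independently with probability $m^{-\alpha}$, where $0<\alpha<1$. Krause and Lacey showed that the Carleson operator along the selected integers is almost surely bounded on $\ell^p$, $1<p<\infty$, and has a sparse bound, if the modulations lie in a set of Minkowski dimension less than $1-\alpha$. We give a short proof. The difference between the random and the deterministic operator is a sum of averages, and all the conclusions follow from one $\ell^2$ estimate for these averages, obtained by rounding the modulation parameter. The same argument proves the second theorem of Krause and Lacey, for all $0<\alpha<1$.
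\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=\exp(2\pi i t)$, and identify $\TT=\mathbb R/\Z$ with $[-1/2,1/2]$. On the integers, the theorem of Carleson \cite{Car} and Hunt \cite{Hunt} takes the following form; for the transference see \cite{KT,CP,SW}.

\begin{theorem}\label{t:CH}
For $1<p<\infty$, the operator
\[
Cf(x)=\sup_{\lambda\in\TT}\Bigl|\sum_{m\ne0}\frac{e(\lambda m)}{m}f(x-m)\Bigr|
\]
is bounded on $\ell^p(\Z)$.
\end{theorem}

Krause and Lacey \cite{KL} introduced two random versions of $C$, as models for arithmetic operators such as the one in \cite{KLq}. Fix $0<\alpha<1$, and let $X_1,X_2,\dots$ be independent $\{0,1\}$-valued random variables with $\EE X_m=\sigma_m=m^{-\alpha}$. Put $S_m=X_1+\dots+X_m$, $S_0=0$ and $S_{-m}=-S_m$. Since $X_1=1$, we have $S_m\geq1$ for $m\geq1$. For $\Lambda\subset\TT$, the two operators are
\begin{align*}
\mathcal T_\Lambda f(x)&=\sup_{\lambda\in\Lambda}\Bigl|\sum_{m\ne0}\frac{X_{|m|}}{S_m}\,e(\lambda m)f(x-m)\Bigr|,\\
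\mathcal C_\Lambda f(x)&=\sup_{\lambda\in\Lambda}\Bigl|\sum_{m\ne0}\frac{X_{|m|}}{S_m}\,e(\lambda m)f(x-S_m)\Bigr|.
\end{align*}
The set $\Lambda$ has \emph{upper Minkowski dimension at most $\delta$} if, for each $\delta'>\delta$, it can be covered by $O(h^{-\delta'})$ intervals of length $h$, for $0<h\le1$.

Our purpose is to give a simpler proof of the main theorem of \cite{KL}, which we now state. Sparse forms and weight classes are defined in \S\ref{s:sparse}.

\begin{theorem}[Krause and Lacey]\label{t:main}
Let $0<\alpha<1$. Almost surely, the following hold for every $\Lambda\subset\TT$ of upper Minkowski dimension at most $\delta$, where $0\le\delta<1-\alpha$, and every $r$ in the nonempty range
\begin{equation}\label{e:r}
\frac{4+2\delta}{3-\alpha}<r<2.
\end{equation}
\begin{enumerate}
\item $\mathcal T_\Lambda$ is bounded on $\ell^p$ for all $1<p<\infty$.
\item For all finitely supported $f,g$ there is a sparse collection $\mathcal S$ with
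\[
|\langle\mathcal T_\Lambda f,g\rangle|\lesssim\Pi_{\mathcal S,r}(f,g).
\]
\end{enumerate}
Consequently, $\mathcal T_\Lambda$ is bounded on $\ell^2(w)$ for all $w\in A_{2/r}\cap RH_{r/(2-r)}$.
\end{theorem}

The statement in \cite{KL} fixes $\Lambda$ before the null set, and asserts the existence of some $1<r(\alpha,\delta)<2$. The range \eqref{e:r} is what our proof gives, and we have not tried to optimize it. The second theorem of \cite{KL} is the case $\alpha=1-1/d$, with $d\ge3$ an integer, of the next result.

\begin{theorem}\label{t:second}
Theorem \ref{t:main} also holds for $\mathcal C_\Lambda$, under the additional hypothesis that $\Lambda\cap(-\epsilon,\epsilon)=\emptyset$ for some $\epsilon>0$.
\end{theorem}

Operators formed from random selectors go back to Bourgain \cite{B}, who compared a random average with its mean by estimating a random trigonometric polynomial, in the manner of Salem and Zygmund \cite{SZ}. For the $\ell^1$ theory of those averages see \cite{LaV,BCK}. Lacey and Spencer \cite{LS} obtained sparse bounds for random Hilbert transforms from a gain at each scale. Culiuc, Kesler and Lacey \cite[\S2]{CKL} put the localization and the summation over scales in the form used below.

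The only earlier proof of Theorem \ref{t:main} that we know is the one in \cite{KL}. It splits the kernel into four terms. The mean zero term is estimated by a Sobolev inequality for sets of small dimension, taken from \cite{KLq}, together with large deviation bounds for a multiplier and for its derivative. One interpolation gives the $\ell^p$ bounds, and a second, against an $\ell^1\to\ell^\infty$ estimate, gives the sparse bound. The strong law of large numbers and the law of the iterated logarithm control the size of the kernel and the denominators $S_m$.

We keep from \cite{KL} the plan of subtracting a multiple of $C$ and gaining a power of the scale on $\ell^2$. Three elementary observations replace most of the rest.
\begin{itemize}
\item The nonzero values of $X_m/S_m$ are exactly $1,\frac12,\frac13,\dots$. With the identity \eqref{e:d}, this lets us treat the error as a single term, without a limit theorem or a lower bound for $S_m$.
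\item At scale $n$, the parameter $\lambda$ can be rounded to within $n^{-1-\eta}$, and the rounding error estimated by absolute values. This reaches the whole range $\delta<1-\alpha$, with no Sobolev inequality and no derivative multiplier.
\item On the integers, $\|f\|_2\le\|f\|_r$ for $r<2$. So the $\ell^2$ gain already implies the sparse bound, with no second estimate and no second interpolation.
\end{itemize}
Probability enters once, in Lemma \ref{l:Z}, which we prove in full. As in \cite{KL}, we rely on Theorem \ref{t:CH}; the end of \S\ref{s:main} explains why this cannot be avoided. Otherwise we quote only the theorems of Plancherel and Riesz--Thorin, and the classical bounds for the Hardy--Littlewood maximal function.

\section{Preliminaries}

\subsection{Notation}
Set
\[
\beta=1-\alpha,\qquad Y_m=X_m-\sigma_m,\qquad L_n=1+\log n.
\]
Comparison with integrals gives, for every outcome,
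\begin{equation}\label{e:sums}
n^\beta-1\le\beta\sum_{m=1}^n\sigma_m\le n^\beta,
\qquad
\sum_{m=1}^n\frac{X_m}{S_m}=\sum_{j=1}^{S_n}\frac1j\le\sum_{j=1}^n\frac1j\le L_n.
\end{equation}
To treat both theorems at once, we let $s_m$ denote $m$ in the case of Theorem \ref{t:main}, and $S_{m-1}+1$ in the case of Theorem \ref{t:second}. In either case $s_m$ is an integer between $1$ and $m$, determined by $X_1,\dots,X_{m-1}$.

As in \cite{KL}, all inequalities are proved for finitely supported $f$ and $g$. The constants implied by $\lesssim$ and $O(\cdot)$ may depend on the outcome and on the parameters in the theorems, but not on $f$, $g$, the scale or the frequency.

\subsection{Random Fourier Series}
The next estimate is of a classical type \cite{SZ,B}, and so is its proof. The idea of allowing $s_m=S_{m-1}+1$ is from \cite[\S4]{KL}.

\begin{lemma}\label{l:Z}
Let $Z_n(\lambda,\theta)=\sum_{m=1}^nY_m\,e(\lambda m+\theta s_m)$. Almost surely,
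\[
\sup_{\lambda,\theta}|Z_n(\lambda,\theta)|\lesssim n^{\beta/2}L_n,\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
Since $\exp(u)\le1+u+u^2$ for $|u|\le1$, we have $\EE\exp(tY_m)\le\exp(t^2\sigma_m)$ for $-1\le t\le1$. Fix $\lambda,\theta$ and $\zeta\in\{\pm1,\pm i\}$. Integrating out $X_n,X_{n-1},\dots,X_1$ in turn,
\[
\EE\exp\bigl(n^{-\beta/2}\operatorname{Re}\zeta Z_n(\lambda,\theta)\bigr)
\le\exp\Bigl(n^{-\beta}\sum_{m=1}^n\sigma_m\Bigr)\le\exp(1/\beta).
\]
Let $G_n\subset\TT^2$ be the grid of mesh $n^{-2}$, which has $n^4$ points. Then
\[
V=\sum_{n\ge1}n^{-6}\sum_{(\lambda,\theta)\in G_n}\sum_\zeta\exp\bigl(n^{-\beta/2}\operatorname{Re}\zeta Z_n(\lambda,\theta)\bigr)
\]
has finite mean, so it is almost surely finite. As $|z|\le2\max_\zeta\operatorname{Re}\zeta z$, it follows that $|Z_n|\le2n^{\beta/2}\log(n^6V)$ on $G_n$. Moving $(\lambda,\theta)$ to the nearest grid point changes each of the $n$ terms of $Z_n$ by at most $4\pi/n$.
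\end{proof}

We fix an outcome for which the lemma holds. Everything that follows is deterministic. Taking $\lambda=\theta=0$ and using \eqref{e:sums}, we have
\begin{equation}\label{e:S}
|n^\beta-\beta S_n|\lesssim n^{\beta/2}L_n.
\end{equation}
In particular $s_m\to\infty$, so $f(x-s_m)$ is nonzero for only finitely many $m$.

\subsection{Sparse Operators}\label{s:sparse}
A collection $\mathcal S$ of intervals of integers is \emph{sparse} if there are pairwise disjoint sets $E(I)\subset I$, for $I\in\mathcal S$, with $|E(I)|>|I|/10$. For example, if the intervals $I$ are disjoint, their concentric triples $3I$ form a sparse collection. With $\langle f\rangle_{I,r}=|I|^{-1/r}\|f\one_I\|_r$, put
\[
\Pi_{\mathcal S,r}(f,g)=\sum_{I\in\mathcal S}|I|\,\langle f\rangle_{I,r}\langle g\rangle_{I,r},
\qquad
\Pi^*_r(f,g)=\sup_{\mathcal S\text{ sparse}}\Pi_{\mathcal S,r}(f,g).
\]
We prove bounds in terms of $\Pi^*_r$, because these can be added. At the end, one chooses a collection $\mathcal S$ that attains half of the supremum.

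For the deterministic operator it is known that
\begin{equation}\label{e:Csparse}
|\langle Cf,g\rangle|\lesssim\Pi_r^*(f,g),\qquad 1<r<2.
\end{equation}
In \cite{KL} this is quoted from Lerner \cite{Ler}. Since that paper works on $\mathbb R^n$, the appendix records the standard deduction of \eqref{e:Csparse} from Theorem \ref{t:CH}.

A sparse bound implies the weighted inequality in Theorem \ref{t:main}, by the following well-known argument. Let $M_rf(x)=\sup_{I\ni x}\langle f\rangle_{I,r}$ and $q=r/(2-r)$. The conditions $w\in A_{2/r}$ and $w\in RH_q$ say, respectively, that uniformly in $I$,
\[
\langle w\rangle_{I,1}\langle w^{-1}\rangle_{I,q}\lesssim1,
\qquad
\langle w\rangle_{I,q}\lesssim\langle w\rangle_{I,1}.
\]
Together they give $\langle w^{-1}\rangle_{I,1}\langle w\rangle_{I,q}\lesssim1$, that is, $w^{-1}\in A_{2/r}$. By Muckenhoupt's theorem \cite{M}, applied to step functions, $M_1$ is bounded on $\ell^{2/r}(v)$ for $v\in A_{2/r}$. Equivalently, $M_r$ is bounded on $\ell^2(v)$. Summing over the sets $E(I)$ and using Cauchy--Schwarz,
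\[
\Pi_r^*(f,g)\le10\sum_xM_rf(x)\,M_rg(x)\lesssim\|f\|_{\ell^2(w)}\|g\|_{\ell^2(w^{-1})},
\]
and duality finishes the argument. The case $w=1$ shows that $\Pi_r^*(f,g)$ is finite.

\section{The Proof of Theorem \ref{t:main}}\label{s:main}

Define the remainder
\[
Rf(x)=\sup_{\lambda\in\Lambda}\Bigl|\sum_{m\ge1}\Bigl(\frac{X_m}{S_m}-\frac\beta m\Bigr)e(\lambda m)f(x-s_m)\Bigr|.
\]
With $s_m=m$ and $\tilde f(x)=\overline{f(-x)}$, we have
\begin{equation}\label{e:compare}
\mathcal T_\Lambda f(x)\le\beta\,Cf(x)+Rf(x)+R\tilde f(-x).
\end{equation}
By Theorem \ref{t:CH} and \eqref{e:Csparse}, it suffices to prove that
\begin{equation}\label{e:goal}
\|Rf\|_p\lesssim\|f\|_p\quad(1<p<\infty),
\qquad
|\langle Rf,g\rangle|\lesssim\Pi_r^*(f,g).
\end{equation}
We do this for either choice of $s_m$.

After multiplication by $m^\beta$, the coefficients of $R$ can be written in two ways:
\begin{equation}\label{e:d}
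d_m:=m^\beta\Bigl(\frac{X_m}{S_m}-\frac\beta m\Bigr)
=\beta Y_m+\frac{X_m}{S_m}\bigl(m^\beta-\beta S_m\bigr).
\end{equation}
Form the averages
\[
P_{n,\lambda}f(x)=n^{-\beta}\sum_{m=1}^nd_m\,e(\lambda m)f(x-s_m),
\qquad
P_nf=\sup_{\lambda\in\Lambda}|P_{n,\lambda}f|.
\]
We have $m^{-\beta}=\sum_{n\ge m}\bigl(n^{-\beta}-(n+1)^{-\beta}\bigr)$, and the $n$th term lies between $0$ and $n^{-1-\beta}$. Hence
\begin{equation}\label{e:Abel}
Rf\le\sum_{n\ge1}\frac{P_nf}{n}.
\end{equation}
By \eqref{e:sums} and the first expression in \eqref{e:d}, $\sum_{m\le n}|d_m|\le2n^\beta L_n$. So there is the trivial bound
\begin{equation}\label{e:trivial}
P_nf\le Q_nf:=n^{-\beta}\sum_{m=1}^n|d_m|\,|f(\cdot-s_m)|,
\qquad
\|Q_nf\|_p\le2L_n\|f\|_p,
\end{equation}
valid for $1\le p\le\infty$.

On $\ell^2$ we gain a power of $n$. Condition \eqref{e:r} allows us to fix $\eta$ with
\[
0<\frac2r-1<\eta<\frac{\beta-\delta}{2+\delta}.
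\]

\begin{lemma}\label{l:gain}
For $n\geq1$, we have $\|P_nf\|_2\lesssim n^{-\eta}L_n^2\|f\|_2$.
\end{lemma}

\begin{proof}
The second expression in \eqref{e:d}, with \eqref{e:sums}, Lemma \ref{l:Z} and \eqref{e:S}, gives
\[
\Bigl|\sum_{m=1}^nd_m\,e(\lambda m+\theta s_m)\Bigr|
\le|Z_n(\lambda,\theta)|+L_n\max_{m\le n}|m^\beta-\beta S_m|
\lesssim n^{\beta/2}L_n^2.
\]
By Plancherel's theorem, $\|P_{n,\lambda}f\|_2\lesssim n^{-\beta/2}L_n^2\|f\|_2$ uniformly in $\lambda$.

Since $(1+\eta)\delta<\beta-2\eta$, there is a set $\Lambda_n$ of $O(n^{\beta-2\eta})$ points such that each $\lambda\in\Lambda$ is within $n^{-1-\eta}$ of some $\mu\in\Lambda_n$. Then $|e(\lambda m)-e(\mu m)|\le2\pi n^{-\eta}$ for $m\le n$, and so
\[
P_nf\le\Bigl(\sum_{\mu\in\Lambda_n}|P_{n,\mu}f|^2\Bigr)^{1/2}+2\pi n^{-\eta}Q_nf.
\]
The first term has $\ell^2$ norm $\lesssim n^{\beta/2-\eta}\cdot n^{-\beta/2}L_n^2\|f\|_2$, and \eqref{e:trivial} bounds the second.
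\end{proof}

For the $\ell^p$ bound, linearize the supremum by a choice of $\lambda=\lambda(x)$. Apply the Riesz--Thorin theorem between Lemma \ref{l:gain} and the cases $p=1,\infty$ of \eqref{e:trivial}. With $p'=p/(p-1)$, the result is
\[
\|P_nf\|_p\lesssim n^{-2\eta/\max(p,p')}L_n^2\|f\|_p .
\]
For the sparse bound, partition $\Z$ into intervals $I$ of length $n$. On $I$ we have $P_nf=P_n(f\one_{3I})$. By Cauchy--Schwarz, Lemma \ref{l:gain} and $\|\cdot\|_2\le\|\cdot\|_r$,
\[
|\langle P_nf,g\rangle|
\lesssim n^{-\eta}L_n^2\sum_I\|f\one_{3I}\|_r\|g\one_{3I}\|_r
\le n^{-\eta}L_n^2\,(3n)^{2/r-1}\,\Pi_r^*(f,g).
\]
In each of the last two displays the total power of $n$ is negative. Summing in \eqref{e:Abel} gives \eqref{e:goal}, and Theorem \ref{t:main} is proved. \qed

\medskip
We add two comments. First, it matters that the last term of \eqref{e:d} keeps the factor $X_m$. The last lemma of \S3 in the arXiv version of \cite{KL} drops this factor and sums $|1/S_m-1/\EE S_m|$ over all $m$. That quantity is typically of size $m^{-3\beta/2}$, which is summable only for $\alpha<1/3$. The argument above does not need this step.

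Second, Theorem \ref{t:main} contains the Carleson--Hunt theorem, so any proof must quote or reprove the latter. Indeed, \eqref{e:goal} was proved without Theorem \ref{t:CH}, and the comparison \eqref{e:compare} can be reversed once the supremum in $C$ is restricted to $\Lambda$. So Theorem \ref{t:main} bounds this restricted operator for the zero dimensional set $\Lambda=\{8^{-k}j/k: k\ge1,\ 0\le j\le k^2\}$. Apply that bound to $f(x)=\phi(8^{-k}x)$, with $\phi\in C_c^\infty(\mathbb R)$, and let $k\to\infty$. Convergence of Riemann sums and Fatou's lemma give the $L^p(\mathbb R)$ bound for $\sup_{\xi\ge0}|\mathrm{p.v.}\int e(\xi u)\phi(t-u)\,du/u|$. Conjugation covers $\xi\le0$.

\section{Proof of Theorem \ref{t:second}}

By reflection, as in \eqref{e:compare}, we need only consider the sum over $m\ge1$. Take $s_m=S_{m-1}+1$, so that $X_mf(x-S_m)=X_mf(x-s_m)$. The supremum of this sum over $\lambda\in\Lambda$ is then at most $Rf+\beta Df$, where
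\[
Df(x)=\sup_{\lambda\in\Lambda}\Bigl|\sum_{m\ge1}\frac{e(\lambda m)}m f(x-s_m)\Bigr|.
\]
The operator $R$ is controlled by \eqref{e:goal}, and we show that $D$ has a summable kernel.

For $j\ge1$, the set $\{m:s_m=j\}$ is a finite interval. Its least element $m_j$ satisfies $j\le S_{m_j}+1\lesssim m_j^\beta$, by \eqref{e:S}. Sums of $e(\lambda m)$ over intervals are at most $1/|\sin\pi\lambda|\le1/(2\epsilon)$ in modulus, so summation by parts gives
\[
\Bigl|\sum_{m:\,s_m=j}\frac{e(\lambda m)}m\Bigr|\le\frac1{2\epsilon m_j}\lesssim j^{-1/\beta}\lesssim\sum_{n\ge j}n^{-1-1/\beta}.
\]
Therefore
\[
Df\lesssim\sum_{n\ge1}n^{-1/\beta}B_nf,
\qquad
B_nf(x)=\frac1n\sum_{j=1}^n|f(x-j)|.
\]
We have $\|B_nf\|_p\le\|f\|_p$. Also $B_nf\le3\langle f\rangle_{3I,1}$ on each interval $I$ of length $n$, whence $|\langle B_nf,g\rangle|\le3\Pi_r^*(f,g)$. Since $1/\beta>1$, we can sum over $n$. \qed

\medskip
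The definition of $\mathcal C_\Lambda$ in \cite{KL} has $X_m$ in place of $X_{|m|}$, and the proof there takes $X_{-m}=X_m$, as we have done. One may instead let $X'_m=X_{-m}$ be an independent copy of $(X_m)$, with partial sums $S_m'$. The negative half of the operator is then treated in the same way, with $s_m=S_m$. Lemma \ref{l:Z} applies to $X'$ conditionally on $X$, and \eqref{e:d} holds with $X'_m$ and $X'_m-\sigma_m$ in place of $X_m$ and $Y_m$. Finally, \eqref{e:S} for both sequences gives $S'_m\lesssim S_m$, so that $\sum_{m\le n}X_m'/S_m\lesssim L_n$.

\appendix
\section{The Deterministic Sparse Bound}

This proof of \eqref{e:Csparse} is the argument of Lerner and Ombrosi \cite{LO}, which builds on \cite{Lac,Ler}, written on $\Z$.

Let $I$ be an interval whose length is a power of two, and put $F=f\one_{3I}$ and $a=\langle f\rangle_{3I,r}$. Both $C$ and $M_r$ are of weak type $(r,r)$. So, for a large constant $\kappa$, the set
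\[
E=\{x\in I: CF(x)+M_rF(x)>\kappa a\}
\]
has at most $|I|/8$ points. Let $J$ run over the maximal dyadic subintervals of $I$ with $|J\cap E|>|J|/4$. They cover $E$, their total length is at most $|I|/2$, and $|J\setminus E|\ge|J|/2$ by maximality.

Note that $CF(x)=\sup_\lambda|\sum_{y\ne x}e(-\lambda y)F(y)/(x-y)|$, and that
\[
\Bigl|\frac1{x-y}-\frac1{x'-y}\Bigr|\le\frac{2|J|}{|x'-y|^2},\qquad x,x'\in J,\quad y\notin3J.
\]
Hence, for $x\in J$ and $x'\in J\setminus E$,
\begin{align*}
C(F\one_{\Z\setminus3J})(x)&\le CF(x')+C(F\one_{3J})(x')+O(M_1F(x'))\\
&\le C(F\one_{3J})(x')+O(a).
\end{align*}
By H\"older's inequality and Theorem \ref{t:CH}, the average of $C(F\one_{3J})$ over $J\setminus E$ is $O(\langle F\rangle_{3J,r})$. This is $O(a)$, because $J$ contains a point outside $E$. We conclude that
\[
\one_I\,C(f\one_{3I})\le O(\langle f\rangle_{3I,r})\one_I+\sum_J\one_J\,C(f\one_{3J}).
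\]
Start from an interval containing the supports of $f$ and $g$, and iterate. The lengths decrease, so the process stops. It yields a family $\mathcal F$ of intervals with
\[
|\langle Cf,g\rangle|\lesssim\sum_{I\in\mathcal F}\langle f\rangle_{3I,r}\|g\one_I\|_1
\le\sum_{I\in\mathcal F}|3I|\,\langle f\rangle_{3I,r}\langle g\rangle_{3I,r}.
\]
The sets $I\setminus\bigcup J$, for $I\in\mathcal F$, are disjoint and have at least $|3I|/6$ points. Thus $\{3I:I\in\mathcal F\}$ is sparse. \qed

\end{document}
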